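\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
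\newcommand{\bL}{\mathbb{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\title[Radon transforms and the Casimir element]{Radon transforms of twisted D-modules \\ and the Casimir element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of Yahiro's theorem that Radon transforms between partial flag varieties are equivalences of derived categories of twisted D-modules. The proof treats all admissible elements of the Weyl group at once and rests on one computation with the Casimir element. The same method gives Yahiro's theorem on global sections, with a corrected hypothesis and without regularity.
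\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Radon transforms, also called intertwining functors, between twisted D-modules on the flag varieties of two associate parabolic subgroups. Yahiro \cite{Yah17} proved that they are equivalences of derived categories. We give a simpler proof of this theorem.

We first recall earlier work. For full flag varieties the functors and the equivalence are due to Beilinson and Bernstein \cite{BeiBer83}; see also \cite{Mil94, KasTan96}. The usual proof factors an element of the Weyl group into simple reflections and then computes in rank one. A recent instance of this method is \cite[\S 5.6]{GaiRozVar26}. Marastoni \cite{Mar13} treated untwisted D-modules for opposite parabolic subgroups, and related equivalences appear in \cite{Yun09, CheGaiYom17}. Yahiro's proof of the general case factors the Weyl group element by a theorem of Brink and Howlett and passes to maximal parabolic subgroups of Levi subgroups. It then computes a convolution of two kernels, using the Riemann--Hilbert correspondence and a contractibility lemma.

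We now state the results. Let $G$ be a connected reductive group over $\bC$ with Weyl group $W$ and set of simple roots $\Pi$. Let $\rho$ be the half sum of the positive roots and put $w*\lambda=w(\lambda-\rho)+\rho$. Let $I,J\subset\Pi$ and $w\in W$ satisfy $wJ=I$. For a character $\lambda$ of $\fp_I$ and a character $\mu$ of $P_I$, the $G$-orbit of $(eP_I,wP_J)$ defines two functors (Definition \ref{defradon})
\[
R^{w,\mu}_+,\ R^{w,\mu}_!:\ D^b_{\hol}(\calD^\lambda_{G/P_I})\to D^b_{\hol}(\calD^{w^{-1}*\lambda+w^{-1}\mu}_{G/P_J}).
\]
The following is \cite[Theorem 1]{Yah17}.

\begin{thm}[Theorem \ref{thmequiv}]\label{main1}
For all such $w$, $\lambda$ and $\mu$, the functor $R^{w,\mu}_+$ is an equivalence with inverse $R^{w^{-1},-w^{-1}\mu}_!$.
\end{thm}

The proof has three steps.
\begin{enumerate}
\item If $\lambda$ is sufficiently antidominant, then $R^{w,0}_+$ preserves global sections and sends the sheaf of twisted differential operators to the sheaf of twisted differential operators. Both facts come from one lemma, which says that a certain $\fg$-module is cyclic. This is where the Casimir element is used.
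\item The transform commutes with twisting by line bundles, so the first step computes it on a set of generators for any $\lambda$. It follows that it is fully faithful.
\item Adjunction and duality give the inverse.
\end{enumerate}
There is no factorization of $w$, no reduction to a smaller group and no convolution to compute. We use neither the Riemann--Hilbert correspondence nor the localization theorem, and no special case of Theorem \ref{main1} is assumed. The extension to all quasi-coherent modules is formal (Corollary \ref{corqcoh}).

The second theorem of \cite{Yah17} concerns a morphism $I^w_+:\bR\Gamma\to\bR\Gamma\circ R^{w,0}_+$. As stated in the arXiv version, it fails for $SL_2$, because its hypothesis involves the wrong highest weight (Remark \ref{remcounter}). We prove the following corrected form, which needs no regularity assumption. The notation is explained in Section \ref{sectsect}.

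\begin{thm}[Theorem \ref{thmisom}]\label{main2}
If the generalized Verma modules $M_1(\lambda),\dots,M_r(\lambda)$ attached to a Brink--Howlett factorization of $w$ are irreducible, then $I^w_+$ is an isomorphism.
\end{thm}

Several ingredients of the proof come from earlier work. For full flag varieties, the relation between intertwining functors, global sections and twists by line bundles goes back to \cite{BeiBer83, Mil94}. D'Agnolo and Schapira \cite{DAgSch96} used a section of the kernel to compare a D-module with a transform. For opposite parabolic subgroups, Marastoni \cite{Mar02, Mar13} related this comparison to the irreducibility of generalized Verma modules. Our cyclic module is a parabolic twisted Verma module (cf.\ \cite{AndLau03}), and the weight argument is modelled on the comparison of Wakimoto modules with Verma modules \cite[Chapter 6]{Fre07}. Testing full faithfulness on an ample sequence is a standard device \cite{Orl97}. Our contribution is to make the comparison directly for every $w$ and to deduce the equivalence from it.

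Section \ref{sectprel} fixes notation and lists the standard facts that we use. Theorem \ref{main1} is proved in Section \ref{sectradon} and Theorem \ref{main2} in Section \ref{sectsect}.

\section{Preliminary}\label{sectprel}

\subsection{Notation}

All varieties are smooth and complex. For a sheaf of twisted differential operators (TDO) $\calA$, let $D^b(\calA)$ be the bounded derived category of quasi-coherent left $\calA$-modules. The subscripts $\coh$ and $\hol$ denote the full subcategories of complexes with coherent and holonomic cohomology. An unadorned $\otimes$ of sheaves is the derived tensor product over $\calO$. The projections of $X\times Y$ are $\pr_X$ and $\pr_Y$.

We fix a maximal torus and a Borel subgroup $H\subset B\subset G$. The roots of $B$ are positive, and $P_I\supset B$ is the parabolic subgroup attached to $I\subset\Pi$. The longest element of $W_I$ is $w^I_0$. For an $H$-stable subspace $\fs\subset\fg$ we write $\Delta(\fs)$ for its set of roots. We fix a nondegenerate invariant form $(\,,\,)$ on $\fg$ extending the Killing form of $[\fg,\fg]$. The Casimir element acts on a highest weight vector of weight $\nu$ by $(\nu+\rho,\nu+\rho)-(\rho,\rho)$.

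\subsection{Sheaves of twisted differential operators}

We use the following general facts. See \cite[\S 1]{KasTan96} and \cite{Kas89}, and for the untwisted case \cite[Chapters 1--3]{HTT08}.

\begin{enumerate}
\item[(D1)] For a morphism $f$, let $f^*$ be the derived pullback of $\calO$-modules, without shift (it is written $f^!$ in \cite{Yah17}), and let $f_+$ be the direct image. These functors have finite cohomological amplitude and preserve holonomicity. They satisfy base change and the projection formula $f_+(\calM\otimes f^*\calN)\cong f_+\calM\otimes\calN$.
\item[(D2)] On holonomic complexes we have the duality $\bD$, which negates the twist, and $f_!=\bD f_+\bD$. If $f$ is proper then $f_!=f_+$. If $f$ is smooth of relative dimension $d$, then $f^*$ commutes with $\bD$, the functor $f^*[-d]$ is left adjoint to $f_+$, and $f^*[d]$ is right adjoint to $f_!$. If the characteristic varieties of $\calM$ and $\calN$ meet only in the zero section, then $\bD(\calM\otimes\calN)\cong\bD\calM\otimes\bD\calN$.
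\item[(D3)] Let $\calA$ and $\calB$ be TDO's on $X$ and $Y$, and let $\calK$ be an $\calA^{\op}\boxtimes\calB$-module. For $\calM\in D^b(\calA)$,
\[
\pr_{Y+}\big(\pr_X^*\omega_X^{-1}\otimes\calK\otimes\pr_X^*\calM\big)\cong\bR\pr_{Y*}\big(\calK\otimes^{\bL}_{\pr_X^{-1}\calA}\pr_X^{-1}\calM\big).
\]
\item[(D4)] Let $S\subset G$ be closed and connected. Taking the fiber at the base point identifies $G$-equivariant quasi-coherent sheaves on $G/S$ with rational $S$-modules. A character $\nu$ of $S$ gives a line bundle $\calL^\nu$. A character $\chi$ of $\fs$ gives a TDO $\calD^\chi$, generated by $\calO$ and $\fg$, such that $\fs$ acts by $\chi$ on the fiber at the base point of any $\calD^\chi$-module. Tensoring with $\calL^\nu$ is an equivalence from $\calD^\chi$-modules to $\calD^{\chi+\nu}$-modules.
\end{enumerate}

We call a twisted D-module \emph{equivariant} if it has a compatible $G$-action whose derivative is the action of $\fg$ through the TDO. The $\calD^\nu$-module $\calL^\nu$ is equivariant, and so are its direct images under $G$-morphisms.

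\subsection{Partial flag varieties}\label{sectflag}

Fix $w$ with $wJ=I$. The groups $P=P_I$ and $Q=wP_Jw^{-1}$ have a common Levi subgroup $L\supset H$. We regard characters of $L$, or of $\fl$, as characters of $P$, $Q$ and $P\cap Q$, or of their Lie algebras. Let $U_P$ and $\bar U_P$ be the unipotent radicals of $P$ and of its opposite, with Lie algebras $\fu_P$ and $\bar\fu_P$. Let $2\rho_P$ be the sum of $\Delta(\fu_P)$. We use the same notation for $Q$. Put
\[
X=G/P,\qquad Y=G/Q,\qquad Z=G/(P\cap Q),
\]
and let $x\in X$, $y\in Y$ be the base points. Let $j:Z\to X\times Y$ be the inclusion of the orbit of $(x,y)$. The projections $p:Z\to X$ and $q:Z\to Y$ are smooth of relative dimension $\ell(w)$. The map $gQ\mapsto gwP_J$ identifies $Y$ with $G/P_J$ and $\calD^\chi_Y$ with $\calD^{w^{-1}\chi}_{G/P_J}$.

Let $N$ and $N'$ be the unipotent groups with Lie algebras
\[
\fn=\fu_P\cap\bar\fu_Q,\qquad \fn'=\bar\fu_P\cap\bar\fu_Q .
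\]
The sum of $\Delta(\fn)$ is $\sigma:=\rho-w\rho=\rho_P-\rho_Q$, and the sum of $\Delta(\fn')$ is $-\rho_P-\rho_Q$. Hence
\[
\omega_X=\calL_X^{2\rho_P},\qquad \det\Theta_p=\calL_Z^{\sigma},\qquad \det\Theta_q=\calL_Z^{-\sigma},
\]
where $\Theta$ denotes the relative tangent sheaf. The normal bundle of $Z$ has fiber $\fg/(\fp+\fq)$, so its determinant is $\calL_Z^{-\rho_P-\rho_Q}$.

The fiber of $Z$ over $x$ is the cell $C=Ny\cong N$. The map $(g,y')\mapsto(gx,gy')$ identifies $\bar U_P\times C\subset\bar U_P\times Y$ with the part of $Z\subset X\times Y$ over the open cell $\bar U_Px$. In particular $j$ is an affine morphism.

We also recall that $(\rho_P,\alpha)>0$ for $\alpha\in\Delta(\fu_P)$, that $\omega_X^{-1}$ is ample, and that $(\calD_X^\lambda)^{\op}=\calD_X^{2\rho_P-\lambda}$ with $\xi\in\fg$ corresponding to $-\xi$. The center of $\calU(\fg)$ maps to constants in $\calD_X^\chi$ and $\calD_Y^\chi$.

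\section{Radon transforms for partial flag varieties}\label{sectradon}

\begin{defi}\label{defradon}
Let $\lambda$ be a character of $\fl$ and $\mu$ a character of $L$. For $?=+$ or $!$, the \emph{Radon transform} is
\[
R^{w,\mu}_?=q_?\big(\calL_Z^{\mu-\sigma}\otimes p^*(-)\big):D^b_{\hol}(\calD_X^\lambda)\to D^b_{\hol}(\calD_Y^{\lambda+\mu-\sigma}).
\]
\end{defi}

By \S\ref{sectflag} this is the functor of \cite{Yah17}, and $R^{w^{-1},-w^{-1}\mu}_?=p_?(\calL_Z^{\sigma-\mu}\otimes q^*(-))$. The functor $R^{w,\mu}_+$ is defined on all of $D^b(\calD_X^\lambda)$.

\begin{thm}\label{thmequiv}
The functor $R^{w,\mu}_+$ is an equivalence with inverse $R^{w^{-1},-w^{-1}\mu}_!$.
\end{thm}

We begin by writing $R:=R^{w,0}_+$ in terms of a bimodule. Put
\[
\calA=\calD_X^\lambda,\qquad \calB=\calD_Y^{\lambda-\sigma},\qquad \chi=2\rho_P-\lambda,\qquad \calK=j_+\calL_Z^{\rho_P+\rho_Q}.
\]
Then $\calA^{\op}=\calD_X^\chi$, and $\calK$ is an equivariant $\calD_X^\chi\boxtimes\calB$-module. Since $\calK=\pr_X^*\omega_X\otimes j_+\calL_Z^{-\sigma}$, the projection formula and (D3) give
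\[
R\calM\cong\bR\pr_{Y*}\big(\calK\otimes^{\bL}_{\pr_X^{-1}\calA}\pr_X^{-1}\calM\big).
\]
In particular $R\calA=\bR\pr_{Y*}\calK$. Pushing forward to $X$ instead of $Y$, we get
\begin{equation}\label{eqsect}
\bR\Gamma(Y,R\calM)\cong\bR\Gamma\big(X,\ \bR\pr_{X*}\calK\otimes^{\bL}_{\calA}\calM\big).
\end{equation}
The projection formula used in \eqref{eqsect} is checked locally on $X$, with a free resolution of $\calM$.

The direct image $j_+$ of a line bundle contains the sheaf-theoretic direct image of its tensor product with the determinant of the normal bundle. For $\calK$ this subsheaf is $j_*\calO_Z$. Let $u\in\Gamma(\calK)$ be its section $1$. It is $G$-invariant, so
\begin{equation}\label{equ}
\xi_Xu+\xi_Yu=0\qquad(\xi\in\fg),
\end{equation}
where $\xi_X$ and $\xi_Y$ denote the actions through $\calD_X^\chi$ and $\calB$. Acting on $u$ gives morphisms
\[
\varphi_X:\calD_X^\chi\to\bR\pr_{X*}\calK,\qquad \varphi_Y:\calB\to\bR\pr_{Y*}\calK=R\calA .
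\]
They are exchanged when $(P,\chi)$ and $(Q,\lambda-\sigma)$ are exchanged.

View $\varphi_X$ as a morphism of right $\calA$-modules. By \eqref{eqsect} it induces a morphism of functors
\[
I^w_+:\bR\Gamma(X,\calM)\to\bR\Gamma(Y,R\calM),\qquad m\mapsto u\otimes m,
\]
which is $\fg$-linear by \eqref{equ}. \emph{If $\varphi_X$ is an isomorphism, then so is $I^w_+$.}

\begin{lem}\label{lemfiber}
The complex $\bR\pr_{X*}\calK$ is a sheaf. Let $V$ be its fiber at $x$, on which $\fg$ acts through $\calB$, and let $u_x\in V$ be the value of $u$.
\begin{enumerate}
\item The algebra $\fp$ acts on $u_x$ by the character $-\chi$. We have $V=\calU(\fn')\otimes_{\bC}V_0$, where $V_0\ni u_x$ is an $\fh$-submodule isomorphic to $\bC_{-\chi}\otimes_{\bC}\Sym(\fn^*)$.
\item If $u_x$ generates the $\fg$-module $V$, then $\varphi_X$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
The cohomology sheaves of $\bR\pr_{X*}\calK$ are $G$-equivariant. By the local product structure of \S\ref{sectflag}, their fibers at $x$ are the cohomology groups on $Y$ of the direct image of $\calL_Z^{\rho_P+\rho_Q}|_C$ under $C\to Y$. The map $(a,b)\mapsto aby$ identifies $N'\times N$ with the affine open cell $\bar U_Qy$, and $\{1\}\times N$ with $C$. On this cell the direct image is the external product of the delta module at $1\in N'$ with a line bundle on $N$. So there is no higher cohomology, and
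\[
V=\calU(\fn')\otimes_{\bC}V_0,\qquad V_0=\calO(C)\,u_x .
\]

The equivariant structure makes $V$ a $P$-module in which $u_x$ is invariant. As $H$-modules, $V_0\cong\Sym(\fn^*)$ and $V\cong\Sym(\fn'\oplus\fn^*)\cong\Sym(\bar\fu_P)$. The derivative of the $P$-action is $\xi_X+\xi_Y$, and $\xi_X$ acts on $V$ by $\chi(\xi)$ for $\xi\in\fp$. This proves (1).

The map $\varphi_X$ is $\calO_X$-linear and $G$-equivariant, so (2) can be checked on the fiber at $x$. The two actions of $\fg$ commute, so \eqref{equ} shows that the image of the map on fibers contains $\calU(\fg)u_x$. This map is therefore surjective. By the order filtration, the fiber of $\calD_X^\chi$ is also isomorphic to $\Sym(\bar\fu_P)$ as an $H$-module. The weight spaces are finite dimensional, so the map is bijective.
\end{proof}

The next lemma is the main point.

\begin{lem}\label{lemcasimir}
If $\re(\lambda-\rho,\alpha)\le0$ for all $\alpha\in\Delta(\fn)$, then $\varphi_X$ and $\varphi_Y$ are isomorphisms.
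\end{lem}

\begin{proof}
We show that $\varphi_X$ is an isomorphism whenever
\begin{equation}\label{eqcond}
\re(\rho-\chi,\alpha)\le0\qquad\text{for all }\alpha\in\Delta(\fn).
\end{equation}
Suppose that $V'=V/\calU(\fg)u_x$ is nonzero, and let $-\chi-\beta$ be a maximal weight of $V'$. The $(-\chi)$-weight space of $V$ is $\bC u_x$, so $\beta\ne0$. The roots of $\fn'$ are negative, so by maximality $-\chi-\beta$ is not a weight of $\fn'V'$. It is therefore a weight of $V'/\fn'V'$, which is a quotient of $V_0$. Hence $\beta$ is a sum of roots of $\fn$.

The Casimir element acts on $V$ through $\calB$, and so by a scalar. Evaluating it on $u_x$ and on a highest weight vector of weight $-\chi-\beta$ in $V'$ gives
\[
(\beta,\beta)=2(\rho-\chi,\beta).
\]
The left side is positive, while the real part of the right side is at most $0$ by \eqref{eqcond}. So $V'=0$, and Lemma \ref{lemfiber}(2) applies.

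Now $\rho-\chi=w^I_0(\lambda-\rho)$ and $w^I_0$ permutes $\Delta(\fn)$, so the hypothesis implies \eqref{eqcond}. Exchanging $P$ and $Q$ replaces $\rho$, $\chi$, $\Delta(\fn)$ by $w\rho$, $\lambda-\sigma$, $-\Delta(\fn)$. Since $w\rho-(\lambda-\sigma)=\rho-\lambda$, this turns \eqref{eqcond} into the hypothesis. So $\varphi_Y$ is an isomorphism too.
\end{proof}

\begin{prop}\label{propff}
For every $\lambda$, the functor $R$ is fully faithful on $D^b_{\coh}(\calD_X^\lambda)$.
\end{prop}

\begin{proof}
Call a complex $\calN$ \emph{good} if
\begin{equation}\label{eqhom}
\Hom(\calN,\calM[i])\to\Hom(R\calN,R\calM[i])
\end{equation}
is bijective for all $\calM\in D^b(\calA)$ and all $i$. Good complexes form a triangulated subcategory, so it is enough to show that every coherent module is good.

Suppose first that $\lambda$ satisfies the hypothesis of Lemma \ref{lemcasimir}, and take $\calN=\calA$. The left side of \eqref{eqhom} is $H^i(X,\calM)$, and $\varphi_Y$ identifies the right side with $H^i(Y,R\calM)$. The map sends $f(1)$ to $(Rf)(u)$. Since $u=I^w_+(1)$ and $I^w_+$ is natural, this equals $I^w_+(f(1))$. So \eqref{eqhom} is induced by $I^w_+$, and $\calA$ is good.

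Now let $\lambda$ be arbitrary. There is $k_0$ such that $\lambda-2k\rho_P$ satisfies that hypothesis for all $k\ge k_0$. We have $R(\calL_X^\nu\otimes\calM)\cong\calL_Y^\nu\otimes R\calM$, because $p^*\calL_X^\nu=q^*\calL_Y^\nu$. Hence the $\calA$-modules
\[
\calE_k=\calL_X^{2k\rho_P}\otimes\calD_X^{\lambda-2k\rho_P}\cong\calA\otimes_{\calO_X}\omega_X^{k}\qquad(k\ge k_0)
\]
are good. Since $\omega_X^{-1}$ is ample, every coherent $\calA$-module $\calN$ has a left resolution by finite direct sums of these. Keeping its first $m$ terms gives a good complex $\calE$ and a distinguished triangle
\[
\calN'[m-1]\to\calE\to\calN\to\calN'[m]
\]
with $\calN'$ a module. Fix $\calM$ and $i$, and take $m$ large. As $R$ has finite amplitude, both sides of \eqref{eqhom} vanish for $\calN'[m-1]$ and $\calN'[m]$ for degree reasons. So \eqref{eqhom} for $\calN$ is identified with \eqref{eqhom} for $\calE$, and it is bijective.
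\end{proof}

\begin{proof}[Proof of Theorem \ref{thmequiv}]
Put $T_?=q_?p^*$ and $T'_?=p_?q^*$ on holonomic complexes. Then
\[
R^{w,\mu}_+=T_+\circ(\calL_X^{\mu-\sigma}\otimes-),\qquad R^{w^{-1},-w^{-1}\mu}_!=(\calL_X^{\sigma-\mu}\otimes-)\circ T'_! ,
\]
so we must show that $T_+$ and $T'_!$ are mutually inverse. Since $p$ and $q$ have the same relative dimension, $T'_!$ is left adjoint to $T_+$ by (D2). By Proposition \ref{propff}, $T_+$ is fully faithful for every twist. Hence $T'_!T_+\cong\id$. Exchanging $P$ and $Q$ gives $T_!T'_+\cong\id$ for every twist. Conjugating this by $\bD$ gives $T_+T'_!\cong\id$.
\end{proof}

For complexes that are not holonomic, the $!$-transform is defined by its kernel. Put $K_?=j_?\calL_Z^{\mu-\sigma}$ and $\Phi_?(\calM)=\pr_{Y+}(K_?\otimes\pr_X^*\calM)$. Define $K'_?$ and $\Phi'_?$ in the same way for $(w^{-1},-w^{-1}\mu)$.

\begin{cor}\label{corqcoh}
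The functors $\Phi_?$ extend $R^{w,\mu}_?$. The functors $\Phi_+$ and $\Phi'_!$ are mutually inverse equivalences between $D^b(\calD_X^\lambda)$ and $D^b(\calD_Y^{\lambda+\mu-\sigma})$.
\end{cor}

\begin{proof}
The projection formula gives $\Phi_+=R^{w,\mu}_+$. The characteristic variety of the equivariant module $j_+\calL_Z^{\sigma-\mu}$ lies in the union of the conormal bundles of the $G$-orbits. Each orbit maps submersively onto $X$, so this union meets the characteristic variety of a pullback from $X$ only in the zero section. For holonomic $\calM$, (D2) and the projection formula therefore give
\[
K_!\otimes\pr_X^*\calM\cong\bD\big(j_+\calL_Z^{\sigma-\mu}\otimes\pr_X^*\bD\calM\big)\cong j_!\big(\calL_Z^{\mu-\sigma}\otimes p^*\calM\big).
\]
As $\pr_Y$ is proper, $\Phi_!\calM\cong R^{w,\mu}_!\calM$.

Apply Theorem \ref{thmequiv} to $G\times G$ and the parabolic subgroups $P\times P$ and $P\times Q$. By what we have just shown, the two transforms are the convolutions with $K_+$ and $K'_!$ in the second variable. Evaluate their composite on the direct image of $\calO_X$ under the diagonal, viewed as a holonomic $\calD_X^{-\lambda}\boxtimes\calD_X^\lambda$-module. This module is the kernel of the identity functor. So the convolution of $K'_!$ and $K_+$, which is the kernel of $\Phi'_!\Phi_+$, is the kernel of the identity. The same argument with $Q\times P$ and $Q\times Q$ treats $\Phi_+\Phi'_!$.
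\end{proof}

\section{Intertwining functors and global sections}\label{sectsect}

The morphism $I^w_+$ of Section \ref{sectradon} is that of \cite{Yah17}. Indeed, the restriction of $\calK$ to $Z$ is $q^*\calB^{\op}\otimes_{\calD_Z^\lambda}p^*\calA$, and $u$ is its section $1\otimes1$. As in \cite{Yah17}, composing $I^w_+$ with the inverse of $R$ gives a morphism $I^w_!:\bR\Gamma\circ R^{w^{-1},0}_!\to\bR\Gamma$. Lemma \ref{lemcasimir} already gives a condition for these to be isomorphisms. A finer condition is stated in terms of a factorization of $w$.

By \cite[Proposition 2.3]{BriHow99} there are subsets $I=I_0,I_1,\dots,I_r=J$ of $\Pi$ and roots $\alpha_i\in\Pi\setminus I_i$ with the following property. If $S_i=I_i\cup\{\alpha_i\}$ and $v_i=w_0^{S_i}w_0^{I_i}$, then
\[
I_{i-1}=v_iI_i,\qquad w=v_1\cdots v_r,\qquad \ell(w)=\sum_i\ell(v_i).
\]
Put $\lambda_0=\lambda$ and $\lambda_i=v_i^{-1}*\lambda_{i-1}$. Let $\fl_{S_i}$ be the Levi subalgebra attached to $S_i$, and define the generalized Verma module
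\[
M_i(\lambda)=\calU(\fl_{S_i})\otimes_{\calU(\fl_{S_i}\cap\,\fp_{I_{i-1}})}\bC_{\lambda_{i-1}-2\rho_{P_{I_{i-1}}}} .
\]

\begin{thm}\label{thmisom}
If $M_1(\lambda),\dots,M_r(\lambda)$ are irreducible, then $I^w_+$ and $I^w_!$ are isomorphisms.
\end{thm}

\begin{proof}
By Theorem \ref{thmequiv} and Corollary \ref{corqcoh} it is enough to treat $I^w_+$.

Let $r=1$ and $S=S_1$. Then $\fn=\fu_P\cap\fl_S$ and $\fn'=\bar\fu_{P_S}$. By Lemma \ref{lemfiber}(1), $V_0$ is the sum of the weight spaces of $V$ whose weights differ from $-\chi$ by an element of $\mathbb{Z}S$. So it is an $\fl_S$-submodule. The vector $u_x$ defines a nonzero map $M_1(\lambda)\to V_0$, which is injective by irreducibility. The two modules have the same character, so the map is bijective. Thus $u_x$ generates $V$, and $\varphi_X$ and $I^w_+$ are isomorphisms.

For general $r$, let $Q_i$ be the conjugate of $P_{I_i}$ by $v_1\cdots v_i$, so that $Q_0=P$ and $Q_r=Q$. Since the lengths add, no root enters or leaves $\fu_{Q_i}$ more than once as $i$ increases. Hence
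\[
G/(Q_0\cap Q_i)=G/(Q_0\cap Q_{i-1})\times_{G/Q_{i-1}}G/(Q_{i-1}\cap Q_i).
\]
The characters $\rho_{Q_{i-1}}-\rho_{Q_i}$ sum to $\sigma$, so base change gives $R\cong R^{v_r,0}_+\circ\cdots\circ R^{v_1,0}_+$. The case $r=1$ now gives a $\fg$-linear isomorphism of functors $\theta:\bR\Gamma\to\bR\Gamma\circ R$.

It remains to compare $\theta$ with $I^w_+$. By Yoneda's lemma, the maps that they induce on cohomology are determined by the images of $1\in\Gamma(\calA)$ in $\Gamma(R\calA)=\Gamma(\calK)$. The section $\theta(1)$ satisfies \eqref{equ}, because $\theta$ is $\fg$-linear and commutes with right multiplication by $\xi$ on $\calA$. So $\theta(1)$ is $G$-invariant, and is determined by its value at $x$. This value lies in $V^H=\bC u_x$. Therefore $\theta(1)$ is a nonzero multiple of $u$, and $I^w_+$ is an isomorphism.
\end{proof}

\begin{rem}\label{remcounter}
In \cite[Theorem 2]{Yah17} it is assumed that $\lambda-\rho$ is regular, and irreducibility is required of the module induced from the character $v_i^{-1}\lambda_{i-1}$ of $\fl_{S_i}\cap\fp_{I_i}$. This does not suffice. Let $G=SL_2$ and $I=\emptyset$, let $w$ be the reflection, and take $\lambda=2\rho$. The Verma module of highest weight $w\lambda=-2\rho$ is irreducible, so that hypothesis holds. For $\calM=\calL_X^{2\rho}=\omega_X$ we have $R\calM=q_+\calO_Z=\calO_Y[1]$. Thus $\bR\Gamma(\calM)=\bC[-1]$, whereas $\bR\Gamma(R\calM)=\bC[1]$. In this example $M_1(\lambda)$ is the reducible Verma module of highest weight $0$.
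\end{rem}

\end{document}
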